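\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}_{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short proofs for Dirichlet spectra]{Dirichlet spectra on metric measure spaces: short proofs of discreteness, irreducibility, and a small ball limit}
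\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carfagnini, Gordina and Teplyaev proved that an ultracontractive Dirichlet form has discrete spectrum on every open set of finite measure, and gave conditions for the first eigenvalue to be positive and simple. We give a short proof, in which discreteness follows from the inequalities of Jensen and Bessel, and irreducibility from a zero-one law. We also obtain their limit theorem for the eigenvalues of small balls in $\SU$ from one change of variables, with a relative error $O(r^2)$ that is uniform over the spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirichlet Laplacian on an open set $D\subset\R^n$ of finite volume has discrete spectrum, however rough $\partial D$ may be. Its first eigenvalue is positive, is simple when $D$ is connected, and governs the probability that Brownian motion stays in $D$ for a long time.

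Carfagnini, Gordina and Teplyaev \cite{CGT} extended these facts to the restriction of a Dirichlet form to an open subset $\Ucal$ of a metric measure space. Their general theorem consists of \cite[Propositions 2.8 and 2.10, Theorem 2.18]{CGT} and is stated below as Theorem~\ref{t.main}. They also single out a limit theorem for small balls in $\SU$ as a main result \cite[Theorem 5.8]{CGT}. Our aim is to give simpler proofs of both. No result of \cite{CGT} is used.

The usual proof of discreteness, as in \cite{Davies,CGT}, dominates the killed semigroup by the free one, produces a square integrable kernel for it, deduces that it is compact, and passes to the generator. The method of Lenz, Stollmann and Wingert \cite{LSW} uses relative compactness and Weyl sequences instead. We bound the number of orthonormal functions of small energy by a single inequality, which needs no domination, no killed kernel and no compactness argument. It is an abstract form of the proof of Kac's heat trace bound by Jensen's inequality \cite[Section 14.5]{vN}, in the tradition of Berezin and Li--Yau.

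Positivity and simplicity of the first eigenvalue are derived in \cite{CGT} from the Krein--Rutman theorem, a stationary killed process, and results on Banach lattices. Here both come from one lemma, the classical variational form of the Perron--Frobenius argument; compare \cite[Section XIII.12]{RS}. For irreducibility we keep the Dynkin--Hunt estimate used in \cite{CGT}, but we do not chain it along paths or pass to resolvents. We show instead that near each point an invariant set is either null or of full measure. Connectedness is used in a similar way, under continuity assumptions, in \cite[Section 2]{AtE} and \cite[Section 4]{BCM}. In our argument Blumenthal's zero-one law takes the place of continuity. For related uses of the fine topology see \cite{BBB,HY}.

The proof of the limit theorem in \cite{CGT} combines the min-max principle with convergence of distances, heat kernels and stochastic flows. Estimates of the first eigenvalue of small sets by nilpotent approximation appear in \cite{EL,FH}. We use a chart that preserves horizontal planes and volume exactly, after which the min-max principle suffices. Contact manifolds are known to be locally bi-Lipschitz to the Heisenberg group by Darboux's theorem \cite{Perry}. Our explicit chart combines Euler angles with Archimedes' equal-area projection of the sphere.

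Section~\ref{s.general} contains the statement and the whole proof of the general theorem. Section~\ref{s.examples} checks its hypotheses from heat kernel bounds, and Section~\ref{s.applications} derives the asymptotics of exit probabilities and of the heat content. Section~\ref{s.SU} treats $\SU$.

\section{Preliminaries and the general theorem}\label{s.general}

\subsection{Setting and assumptions}

Let $(\Xcal,d)$ be a locally compact separable metric space with a Radon measure $\mu$ of full support. Let $(\Ecal,\Dom)$ be a regular Dirichlet form on the real space $L^2(\Xcal,\mu)$, with generator $A$ and semigroup $P_t=e^{tA}$. We assume throughout that $P_t$ has an integral kernel $p_t$, and put
\[
M_{\Ucal}(t):=\operatorname*{ess\,sup}_{\Ucal\times\Ucal}p_t .
\]
Ultracontractivity means that $M_{\Xcal}(t)<\infty$ for all $t>0$.

For a non-empty open set $\Ucal$, let $\Dom(\Ucal)$ be the closure in the form norm of the functions in $\Dom$ supported in $\Ucal$. Its elements vanish a.e.\ outside $\Ucal$, and $(\Ecal,\Dom(\Ucal))$ is a Dirichlet form on $L^2(\Ucal,\mu)$. Denote its generator by $A_{\Ucal}$ and its semigroup by $P^{\Ucal}_t$, and let $\lambda_1:=\inf\sigma(-A_{\Ucal})$. If $X_t$ is a Hunt process associated with $\Ecal$ and $\tau=\tau_{\Ucal}$ is its exit time from $\Ucal$, then by \cite[Theorem 4.4.2]{FOT}
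\begin{equation}\label{e.killed}
P_t^{\Ucal}f(x)=\E^x[f(X_t);\,\tau>t]
\end{equation}
for a.e.\ $x\in\Ucal$. We use the right-hand side whenever pointwise values are needed.

\begin{definition}
A Borel set $E$ is \emph{invariant} for a symmetric Markov semigroup $T_t$ if $T_t(\one_Ef)=0$ a.e.\ outside $E$ for all $t>0$ and $f\in L^2$. By symmetry its complement is then invariant too. The semigroup is \emph{irreducible} if every invariant set is null or has null complement.
\end{definition}

The irreducibility theorem of \cite{CGT} concerns a heat kernel defined at all points, with the conventions of \cite[Appendix B]{CGT}. We spell these out, and assume them only where indicated.

\begin{assumption}\label{a.pointwise}
For every $x\in\Xcal$ and $t>0$, the function $p_t(x,\cdot)$ is the density of $X_t$ under $\Prob^x$. The kernel is finite, non-negative and symmetric, and it satisfies the Chapman--Kolmogorov equation at all points.
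\end{assumption}

\begin{theorem}[Spectrum, ground state and irreducibility]\label{t.main}
Let $\Ucal\subset\Xcal$ be open and non-empty.
\begin{enumerate}
\item If $\mu(\Ucal)<\infty$ and $M_{\Ucal}(t)<\infty$ for some $t>0$, then $-A_{\Ucal}$ has discrete spectrum $\lambda_1\leqslant\lambda_2\leqslant\cdots$, and
\begin{equation}\label{e.trace}
\sum_n e^{-2t\lambda_n}\leqslant \mu(\Ucal)^2M_{\Ucal}(t)^2 .
\end{equation}
In particular, $\lambda_1>0$ if $\mu(\Ucal)M_{\Ucal}(t)<1$.

\item Suppose that $\lambda_1$ is an eigenvalue, as it is in case (1) or when some $P_t^{\Ucal}$ is compact. If $P_t$ is irreducible and $\mu(\Ucal^c)>0$, then $\lambda_1>0$. If $P^{\Ucal}_t$ is irreducible, then $\lambda_1$ is simple and has an a.e.\ positive eigenfunction.

\item Let Assumption~\ref{a.pointwise} hold and let $\Ucal$ be connected. Suppose that each $y\in\Ucal$ has a ball $B_r(y)\subset\Ucal$ such that for every $x\in B_r(y)$ there is $t_0=t_0(x,y)>0$ with
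\begin{equation}\label{e.H}
p_t(x,y)>0,\qquad p_t(x,y)\geqslant p_s(z,y)
\qquad (z\in\Ucal^c,\ 0<s<t<t_0).
\end{equation}
Then $P_t^{\Ucal}$ is irreducible.
\end{enumerate}
\end{theorem}

\subsection{Discreteness of the spectrum}

\begin{proof}[Proof of Theorem~\ref{t.main}(1)]
For a unit vector $u\in\Dom(\Ucal)$, the spectral measure of $-A$ at $u$ is a probability measure with mean $\Ecal(u,u)$. By Jensen's inequality,
\[
e^{-t\Ecal(u,u)}\leqslant\langle P_tu,u\rangle
=\langle p_t,u\otimes u\rangle_{L^2(\Ucal\times\Ucal)} .
\]
If $u_1,\dots,u_N\in\Dom(\Ucal)$ are orthonormal in $L^2(\Ucal)$, then the functions $u_i\otimes u_i$ are orthonormal in $L^2(\Ucal\times\Ucal)$. Bessel's inequality gives
\begin{equation}\label{e.bessel}
\sum_{i=1}^N e^{-2t\Ecal(u_i,u_i)}
\leqslant\|p_t\|^2_{L^2(\Ucal\times\Ucal)}
\leqslant\mu(\Ucal)^2M_{\Ucal}(t)^2 .
\end{equation}
Unit vectors in the spectral subspace of $-A_{\Ucal}$ for $[0,\Lambda]$ belong to $\Dom(\Ucal)$ and have energy at most $\Lambda$. So this subspace has dimension at most $e^{2t\Lambda}\mu(\Ucal)^2M_{\Ucal}(t)^2$. This is finite for every $\Lambda$, which means that the spectrum is discrete. Taking eigenfunctions in \eqref{e.bessel} gives \eqref{e.trace}.
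\end{proof}

\subsection{The ground state}

\begin{lemma}\label{l.sign}
Let $Q$ be a Dirichlet form with an irreducible semigroup $T_t$, and suppose that $Q(f,f)\geqslant\lambda\|f\|^2$ on its domain. If $u\neq0$ attains equality, then $u>0$ a.e.\ or $u<0$ a.e.
\end{lemma}

\begin{proof}
By the spectral theorem, the functions attaining equality form the linear space $\{f: T_tf=e^{-\lambda t}f\text{ for all }t\}$. Since $Q(|u|,|u|)\leqslant Q(u,u)$, this space contains $v:=u+|u|$. Changing the sign of $u$ if necessary, we may assume that $E:=\{u>0\}=\{v>0\}$ is not null. For $0\leqslant f\in L^2$ we have $f\wedge nv\to\one_Ef$ in $L^2$, while
\[
0\leqslant T_t(f\wedge nv)\leqslant ne^{-\lambda t}v=0\quad\text{a.e.\ outside }E .
\]
Thus $E$ is invariant, and its complement is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
If $P_t$ is irreducible and $\lambda_1=0$, apply the lemma on $\Xcal$ with $\lambda=0$. An eigenfunction for $\lambda_1$ is then non-zero a.e.\ on $\Xcal$. It vanishes outside $\Ucal$, so $\mu(\Ucal^c)=0$.

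If $P_t^{\Ucal}$ is irreducible, apply the lemma on $\Ucal$ with $\lambda=\lambda_1$. Every eigenfunction for $\lambda_1$ has a strict sign, so no two of them are orthogonal.
\end{proof}

\subsection{Irreducibility of the killed semigroup}

\begin{proof}[Proof of Theorem~\ref{t.main}(3)]
Let $E$ and $F=\Ucal\setminus E$ be invariant for $P^{\Ucal}_t$, so that
\begin{equation}\label{e.inv}
P^{\Ucal}_t\one_E\leqslant\one_E,\qquad P^{\Ucal}_t\one_F\leqslant\one_F\qquad\text{a.e.}
\end{equation}
It suffices to show that each $y\in\Ucal$ has a neighborhood in which $E$ or $F$ is null. Indeed, the supports in $\Ucal$ of $\one_E\mu$ and $\one_F\mu$ are then disjoint closed sets covering $\Ucal$, and one of them is empty by connectedness. Fix $y$ and put $\varepsilon_k=1/k$.

\emph{Step 1: the process started at $y$ selects one of the two sets.}
By the Markov property and \eqref{e.inv},
\[
\Prob^y\bigl(X_{\varepsilon_{k+1}}\in F,\ X_{\varepsilon_k}\in E,\ \tau>\varepsilon_k\bigr)
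\leqslant\int_F p_{\varepsilon_{k+1}}(y,\cdot)\,P^{\Ucal}_{\varepsilon_k-\varepsilon_{k+1}}\one_E\,d\mu=0,
\]
and likewise with $E$ and $F$ exchanged. Since $\tau>0$ a.s., the sequence $\one_E(X_{\varepsilon_k})$ is a.s.\ eventually constant. By Blumenthal's zero-one law its limit is deterministic. Exchanging $E$ and $F$ if necessary, we may assume that the limit is $0$. Then $\Prob^y(X_{\varepsilon_k}\in E)\to0$.

\emph{Step 2: the other set is null near $y$.}
For $t>\varepsilon_k$ put $h_{k,t}:=P^{\Ucal}_{t-\varepsilon_k}[p_{\varepsilon_k}(\cdot,y)]\geqslant0$. By symmetry and \eqref{e.inv},
\[
\int_E h_{k,t}\,d\mu=\int_{\Ucal}p_{\varepsilon_k}(y,\cdot)\,P^{\Ucal}_{t-\varepsilon_k}\one_E\,d\mu
\leqslant\Prob^y(X_{\varepsilon_k}\in E)\longrightarrow0 .
\]
By Fatou's lemma, a.e.\ $x\in E$ satisfies
\begin{equation}\label{e.zero}
\liminf_{k\to\infty}h_{k,t}(x)=0\quad\text{for all rational }t>0 .
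\end{equation}
Now let $x\in B_r(y)$, and choose a rational $t<t_0(x,y)$ with $\Prob^x(\tau>t)>0$. Split the expectation $p_t(x,y)=\E^x[p_{\varepsilon_k}(X_{t-\varepsilon_k},y)]$ according to whether $\tau>t-\varepsilon_k$. The point $X_\tau$ lies in $\Ucal^c$ or is the cemetery, where the kernel is zero. Hence the strong Markov property and \eqref{e.H} give
\[
p_t(x,y)=h_{k,t}(x)+\E^x\bigl[p_{t-\tau}(X_\tau,y);\,\tau\leqslant t-\varepsilon_k\bigr]
\leqslant h_{k,t}(x)+p_t(x,y)\,\Prob^x(\tau\leqslant t).
\]
Thus $h_{k,t}(x)\geqslant p_t(x,y)\,\Prob^x(\tau>t)>0$ for all $k>1/t$. So \eqref{e.zero} fails at every point of $B_r(y)$, and $\mu(E\cap B_r(y))=0$.
\end{proof}

\begin{remark}[Comparison of hypotheses]
We have dropped the assumption $\mu(\Ucal^c)<\infty$ of \cite[Proposition 2.10]{CGT}. We have also dropped the path-connectedness, finite measure and precompact balls assumed in \cite[Theorem 2.18]{CGT}. The two remaining differences are necessary corrections.

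(a) The numerical criterion for $\lambda_1>0$ is printed in \cite[Proposition 2.8]{CGT} as $M_{\Ucal}(t)<\mu(\Ucal)^{-2}$. This implies ours when $\mu(\Ucal)\geqslant1$, and it is not sufficient otherwise. If $\Ucal=\Xcal$ is a circle of length $L<1$, then $\lambda_1=0$, although $M_{\Ucal}(t)\to L^{-1}<L^{-2}$ as $t\to\infty$.

(b) The kernel condition in \cite[Theorem 2.18]{CGT} is $p_t(x,y)>p_s(z,y)$ for $z\in\Ucal^c$. This implies \eqref{e.H} when $\Ucal\neq\Xcal$. For $\Ucal=\Xcal$ it is vacuous, and the positivity in \eqref{e.H} cannot be omitted. For example, take the form $\int|f'|^2d\mu$ on $[-1,1]$ with $d\mu=x^2dx$. The origin has zero capacity and both halves of the interval are invariant.
\end{remark}

\section{Dirichlet forms with heat kernel bounds}\label{s.examples}

Suppose that $M_{\Xcal}(t)\leqslant Ct^{-\nu/2}$ for some $\nu>0$ and all $t>0$, as is the case under a Nash inequality. Taking $t$ large in Theorem~\ref{t.main}(1) gives a discrete spectrum with $\lambda_1>0$ on every non-empty open set of finite measure. As observed in \cite[Section 3]{CGT}, condition \eqref{e.H} follows from the usual two-sided bounds, both local and non-local.

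\begin{proposition}\label{p.bounds}
Let $\alpha,\beta,\gamma>0$, and let $\Phi(u)=\exp(-u^\gamma)$ or $\Phi(u)=(1+u)^{-\alpha-\beta}$. Suppose that there are constants $a_i>0$ such that
\begin{equation}\label{e.bounds}
a_1t^{-\alpha/\beta}\Phi\bigl(a_2d(x,y)t^{-1/\beta}\bigr)\leqslant p_t(x,y)
\leqslant a_3t^{-\alpha/\beta}\Phi\bigl(a_4d(x,y)t^{-1/\beta}\bigr)
\end{equation}
for all $x,y\in\Xcal$ and $0<t\leqslant1$. Then condition \eqref{e.H} holds for every open set $\Ucal$.
\end{proposition}

\begin{proof}
Positivity is clear. Let $B_R(y)\subset\Ucal$. The function $s\mapsto s^{-\alpha/\beta}\Phi(a_4Rs^{-1/\beta})$ is increasing near $0$. Hence for $x\in B_r(y)$, $z\in\Ucal^c$ and small $s<t$,
\[
\frac{p_s(z,y)}{p_t(x,y)}\leqslant\frac{a_3\,\Phi(a_4Rt^{-1/\beta})}{a_1\,\Phi(a_2rt^{-1/\beta})}.
\]
Let $a_2r<a_4R$. As $t\to0$, the right-hand side tends to $0$ in the first case and to $\frac{a_3}{a_1}\bigl(\frac{a_2r}{a_4R}\bigr)^{\alpha+\beta}$ in the second. Both limits are less than $1$ when $r$ is small.
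\end{proof}

\section{Small deviations and heat content}\label{s.applications}

In the setting of Theorem~\ref{t.main}(1), let $\{\varphi_n\}$ be an orthonormal basis of eigenfunctions and put $c_n:=\int_{\Ucal}\varphi_n\,d\mu$. Under Assumption~\ref{a.pointwise} we take $e^{\lambda_n}P_1^{\Ucal}\varphi_n$ as the pointwise version of $\varphi_n$.

\begin{corollary}
The heat content satisfies
\[
\lim_{t\to\infty}e^{\lambda_1t}\int_{\Ucal}\Prob^x(\tau>t)\,d\mu(x)=\sum_{n:\,\lambda_n=\lambda_1}c_n^2 .
\]
If Assumption~\ref{a.pointwise} holds and $P_t^{\Ucal}$ is irreducible, then for every $x\in\Ucal$
\begin{equation}\label{e.survival}
\lim_{t\to\infty}e^{\lambda_1t}\,\Prob^x(\tau>t)=c_1\varphi_1(x).
\end{equation}
\end{corollary}

\begin{proof}
Since the spectrum is discrete, $e^{\lambda_1t}P_t^{\Ucal}\one\to\sum_{\lambda_n=\lambda_1}c_n\varphi_n$ in $L^2(\Ucal)$. Integrating over $\Ucal$ gives the first limit. For the second, the sum has one term by Theorem~\ref{t.main}(2). Apply the functional $f\mapsto e^{\lambda_1}P_1^{\Ucal}f(x)$, which is bounded on $L^2(\Ucal)$ by \eqref{e.killed}, because $\|p_1(x,\cdot)\|_{L^2}^2=p_2(x,x)<\infty$.
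\end{proof}

Suppose that the process scales under dilations $\delta_\varepsilon$, in the sense that $\Prob^{\delta_\varepsilon x}(\tau_{\delta_\varepsilon\Ucal}>t)=\Prob^x(\tau_{\Ucal}>t\varepsilon^{-\beta})$ with $\beta>0$. Then \eqref{e.survival} is the small deviation principle
\[
\lim_{\varepsilon\to0}e^{\lambda_1t/\varepsilon^\beta}\,\Prob^{\delta_\varepsilon x}(\tau_{\delta_\varepsilon\Ucal}>t)=c_1\varphi_1(x).
\]

\section{Small balls in \texorpdfstring{$\SU$}{SU(2)} and the Heisenberg group}\label{s.SU}

Let $X,Y,Z$ be a basis of $\mathfrak{su}(2)$ with $[X,Y]=Z$, $[Y,Z]=X$ and $[Z,X]=Y$, identified with left-invariant vector fields. On the Heisenberg group $\Hei\cong\R^3$ take
\[
X_{\Hei}=\partial_x-\tfrac y2\partial_z,\qquad Y_{\Hei}=\partial_y+\tfrac x2\partial_z,\qquad
\omega=dz+\tfrac12(y\,dx-x\,dy),
\]
so that $dx,dy,\omega$ is the coframe dual to $X_{\Hei},Y_{\Hei},\partial_z$. The pairs $X,Y$ and $X_{\Hei},Y_{\Hei}$ are declared to be orthonormal frames of the horizontal planes. Let $B_r$ and $B_r^{\Hei}$ be the open Carnot--Carath\'eodory balls about the identity in $\SU$ and $\Hei$. Write $\lambda_n^r$ for the Dirichlet eigenvalues of $-(X^2+Y^2)$ in $B_r$, and $\lambda_n^{\Hei}$ for those of $-(X_{\Hei}^2+Y_{\Hei}^2)$ in $B_1^{\Hei}$.

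On both groups the heat kernel with respect to Haar measure is a smooth transition density and satisfies \eqref{e.bounds} with $\alpha=4$, $\beta=2$ and $\Phi(u)=e^{-u^2}$; see \cite[Chapters V and VIII]{VSC}. Balls are connected. So by Theorem~\ref{t.main} and Proposition~\ref{p.bounds}, every ball whose complement is not null has discrete spectrum with $0<\lambda_1<\lambda_2$. Heat kernels play no further role.

\begin{theorem}[Eigenvalues of small balls]\label{t.SU}
There is $r_0>0$ such that for all $0<r<r_0$ and all $n\geqslant1$,
\[
(\cos r)^4\,\lambda_n^{\Hei}\leqslant r^2\lambda_n^r\leqslant(\cos r)^{-4}\,\lambda_n^{\Hei}.
\]
In particular, $\lim_{r\to0}r^2\lambda_n^r=\lambda_n^{\Hei}$ for every $n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the chart.} For $|y|<1$ define
\[
\Psi(x,y,z):=e^{xX}e^{bY}e^{cZ},\qquad b=\arcsin y,\qquad c=z-\tfrac12xy,
\]
and put $\kappa:=\cos b$. The bracket relations show that $e^{-bY}Xe^{bY}=\kappa X+yZ$, and that $R:=\operatorname{Ad}(e^{-cZ})$ fixes $Z$ and rotates the plane spanned by $X$ and $Y$. Since $db=dy/\kappa$ and $y\,dx+dc=\omega$, we obtain
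\begin{equation}\label{e.MC}
\Psi^{-1}d\Psi=R\bigl((\kappa X+yZ)\,dx+Y\,db\bigr)+Z\,dc
=\kappa\,RX\,dx+\kappa^{-1}RY\,dy+Z\,\omega,
\end{equation}
where $\Psi^{-1}$ denotes the matrix inverse. In other words, $d\Psi$ maps the frame $X_{\Hei},Y_{\Hei},\partial_z$ to the frame $\kappa RX,\ \kappa^{-1}RY,\ Z$.

This linear map has determinant $1$. Hence $\Psi$ restricts to a diffeomorphism on an open neighborhood $N$ of $0$, and it carries Lebesgue measure on $N$ to a constant multiple of Haar measure on $\Psi(N)$. It also maps horizontal planes onto horizontal planes. The lengths of horizontal vectors, and therefore those of horizontal gradients, change by a factor between $\kappa$ and $\kappa^{-1}$.

\emph{Step 2: the balls.} Choose $0<r_0\leqslant\pi/3$ so that $N$ contains the compact closure $K$ of $B^{\Hei}_{2r_0}$. Let $r<r_0$, $q:=\cos r>1/2$ and $\Omega:=\{w\in N:\Psi(w)\in B_r\}$. We claim that
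\begin{equation}\label{e.balls}
\Psi(\Omega)=B_r,\qquad \kappa\geqslant q\text{ on }\Omega,\qquad B^{\Hei}_{qr}\subset\Omega\subset B^{\Hei}_{r/q}.
\end{equation}
A horizontal curve from $0$ in $\Hei$ of length less than $qr$ stays in $N$. Along it $|y|<r\cos r\leqslant\sin r$, so $\kappa\geqslant q$ and its image has length less than $r$. This gives $B^{\Hei}_{qr}\subset\Omega$.

Conversely, take a horizontal curve from the identity in $\SU$ of length less than $r$. While it stays in $\Psi(N)$, its speed is at least $|\dot b|$ by \eqref{e.MC}. So $|b|<r$ and $\kappa\geqslant q$ along it, and its preimage has length less than $r/q<2r_0$. The curve is thus confined to the compact subset $\Psi(K)$ of the open set $\Psi(N)$, and never leaves $\Psi(N)$. This proves the rest of \eqref{e.balls}.

\emph{Step 3: min-max.} In either group, the $n$th Dirichlet eigenvalue of a bounded open set $D$ is
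\[
\lambda_n(D)=\inf_{\substack{V\subset C_c^\infty(D)\\ \dim V=n}}\ \max_{0\neq f\in V}\frac{\int|\nabla f|^2}{\int f^2},
\]
where $\nabla$ is the horizontal gradient. By Step 1 and \eqref{e.balls}, the linear bijection $f\mapsto f\circ\Psi$ from $C_c^\infty(B_r)$ to $C_c^\infty(\Omega)$ changes this quotient by a factor between $q^2$ and $q^{-2}$. Together with monotonicity in $D$, this gives
\[
q^2\lambda_n(B^{\Hei}_{r/q})\leqslant q^2\lambda_n(\Omega)\leqslant\lambda_n^r
\leqslant q^{-2}\lambda_n(\Omega)\leqslant q^{-2}\lambda_n(B^{\Hei}_{qr}).
\]
Finally, the dilation $(x,y,z)\mapsto(\rho x,\rho y,\rho^2z)$ shows that $\lambda_n(B_\rho^{\Hei})=\rho^{-2}\lambda_n^{\Hei}$.
\end{proof}

\end{document}
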